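\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage{esint}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\aabs}[1]{\left\| #1 \right\|}

\title{On Radon transforms on translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the injectivity of the X-ray transform over periodic geodesics from the flat torus to translation surfaces of any genus.
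The transform is injective on~$L^2$ if and only if the periodic geodesics span the real homology, and the same condition characterizes solenoidal injectivity for tensor fields of each order.
The condition holds for all surfaces of genus two and for almost all surfaces of any genus.
The exponent~$2$ cannot be lowered.
It follows that the periodic broken ray transform is injective in all acute and right rational triangles and in generic rectilinear polygons.
\end{abstract}

\maketitle

\section{Introduction}

Which closed flat surfaces have the property that a function can be recovered from its integrals over the periodic geodesics?
We answer this for all translation surfaces, that is, surfaces glued from Euclidean polygons by translations.
The flat tori are the translation surfaces of genus one.
In higher genus there is one obstruction for square integrable functions, and it is homological.
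The same obstruction governs the problem for tensor fields.

On the torus~$\T^n$ uniqueness was proved by Strichartz~\cite{St} for $n=2$ and by Abouelaz and Rouvi\`ere~\cite{AR} for all~$n$, and Abouelaz~\cite{A} treated $d$-planes.
Ilmavirta~\cite{I:tori} extended these results to distributions and proved solenoidal injectivity for tensor fields.
Inversion formulas, stability estimates and numerical methods have since been developed in~\cite{IKR,R,SMKR}, and there are versions for compact Lie groups~\cite{I:Lie} and periodic slabs~\cite{IU}.
The proofs rest on a group of translations, which a surface of higher genus does not have.
We know of no earlier injectivity result for this transform on a translation surface of genus two or more.

The two dimensional case is the core of the injectivity theorem of~\cite{I:tori}.
Indeed, mollification reduces that theorem to smooth functions.
Restricting to a rational $(d+1)$-torus and integrating over rational $(d-1)$-tori inside it, one then sees from the result on~$\T^2$ that the $d$-plane integrals determine the $(d-1)$-plane integrals.
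It is this core case that we generalize.

The transforms are defined in section~\ref{sec:transform} and the results are stated in section~\ref{sec:results}.
Sections~\ref{sec:methods} and~\ref{sec:other} describe the method and some neighbouring problems.
Section~\ref{sec:tools} contains the lemmas, and section~\ref{sec:proof} the proofs of the results.

\subsection{Integral transforms}
\label{sec:transform}

A translation surface~$M$ is a closed connected Riemann surface of genus~$g$ with a holomorphic one-form $\omega\neq0$.
Outside the zero set~$\Sigma$ of~$\omega$ there are flat coordinates $w=x_1+ix_2$, unique up to translation, in which $\omega=\der w$.
The points of~$\Sigma$ are cone points of the flat metric.
We normalize the area to be one.

A periodic geodesic is a closed straight line $\gamma\colon[0,1]\ni t\mapsto x+tv$ in $M\setminus\Sigma$, and $v=v_\gamma\in\R^2\setminus\{0\}$ is its holonomy.
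If $g\geq2$, it lies in a maximal open cylinder $C=(\R/\ell_C\Z)\times(0,h_C)$ of parallel periodic geodesics.
The boundary of~$C$ consists of saddle connections, that is, straight segments between cone points.

We identify a symmetric $m$-tensor field~$f$ with the homogeneous polynomial $f(x,v)=f_{i_1\cdots i_m}(x)v_{i_1}\cdots v_{i_m}$ and define
\begin{equation*}
R^mf(\gamma)=\int_0^1f(\gamma(t),v_\gamma)\der t,
\qquad R=R^0.
\end{equation*}
For integrable~$f$ this is defined for almost every~$\gamma$ in each cylinder, and $R^mf=0$ is understood in this sense.
The symmetrized derivative $\sigma\nabla h$ of a tensor field~$h$ corresponds to the polynomial~$Xh$, where $X=v_1\partial_1+v_2\partial_2$.

For an integer $s\geq0$ we write~$W^s$ for the functions or tensor fields whose derivatives up to order~$s$, taken in the flat coordinates on $M\setminus\Sigma$, are in~$L^2(M)$.
All transforms commute with complex conjugation, so we may work with real or complex functions as convenient.

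\subsection{Results}
\label{sec:results}

The results are phrased in terms of the following condition.
\begin{equation}
\tag{H}\label{H}
\text{The classes of the periodic geodesics span }H_1(M;\R).
\end{equation}

\begin{theorem}[Injectivity]
\label{thm:inj}
Let~$M$ be any translation surface.
The transform~$R$ is injective on~$L^2(M)$ if and only if~\eqref{H} holds.
\end{theorem}

\begin{theorem}[Tensor fields]
\label{thm:tensor}
Let $m\geq1$ and $s\geq m-1$.
If~\eqref{H} holds, then a symmetric $m$-tensor field $f\in W^s$ satisfies $R^mf=0$ if and only if $f=\sigma\nabla h$ for a symmetric $(m-1)$-tensor field $h\in W^{s+1}$.

If~\eqref{H} fails, then there is a symmetric $m$-tensor field $f\in C_c^\infty(M\setminus\Sigma)$ with $R^mf=0$ which is not of the form $\sigma\nabla h$ with $h\in W^1$.
\end{theorem}

On a torus one can pass from~$L^2$ to distributions by mollifying.
In higher genus the statement for distributions is false, and~$L^2$ is the exact threshold among Lebesgue spaces.

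\begin{theorem}[Optimal regularity]
\label{thm:sharp}
On every translation surface of genus $g\geq2$ there is $p>1$ such that~$R$ is not injective on~$L^p$.
For every $p<2$ there is a surface satisfying~\eqref{H} on which~$R$ is not injective on~$L^p$.
\end{theorem}

Condition~\eqref{H} was introduced by Monteil~\cite{Mo} in the study of illumination problems.
He proved it for convex surfaces, meaning those glued from a single convex polygon, and for an open dense set of full measure in every stratum \cite[Propositions~1 and~2]{Mo}.
Surfaces that consist of one horizontal cylinder are convex.
We add the case of genus two.

\begin{corollary}
\label{cor:examples}
The transform~$R$ is injective on~$L^2$, and every~$R^m$ is solenoidally injective on~$W^{m-1}$, on all surfaces of genus two, on all convex surfaces, and on an open dense subset of full measure of every stratum.
\end{corollary}

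\begin{remark}
The condition can fail.
The Eierlegende Wollmilchsau~\cite{HS} is the regular cover of the punctured square torus in which the two generators have monodromy~$i$ and~$j$ in the quaternion group.
A primitive periodic geodesic of the torus has monodromy $\pm i^pj^q$ with~$p$ and~$q$ not both even, and the square of this element is~$-1$.
The deck transformation~$-1$ therefore preserves every periodic geodesic of the cover, and all odd functions are in the kernel of~$R$.
\end{remark}

A polygon is rational if its angles lie in~$\pi\mathbb Q$.
Its reflected copies can then be glued into a translation surface, the unfolding.
The planar injectivity results of~\cite{I:refl,I:tori} for the periodic broken ray transform concern rectangles, which unfold to tori.
We obtain the following extension.

\begin{corollary}
\label{cor:brt}
Let~$P$ be a rational polygon whose unfolding satisfies~\eqref{H}.
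Then a function in~$L^2(P)$ is determined by its integrals over the periodic billiard trajectories.
A symmetric tensor field with components in $C_c^\infty(\operatorname{int}P)$ is determined up to a term $\sigma\nabla h$.
The hypothesis holds for
\begin{enumerate}
\item every acute or right rational triangle,
\item every triangle with angles in $\frac\pi p\Z$ for a prime~$p$, and
\item every simply connected polygon with horizontal and vertical sides in which no horizontal or vertical segment through the interior joins two vertices.
\end{enumerate}
\end{corollary}

\subsection{Outline of methods}
\label{sec:methods}

In place of translations we use the linear deformations of~$M$.
They change the metric but not the periodic geodesics, and up to rotation they form a hyperbolic plane, the Teichm\"uller disk.
Given a one-form~$\alpha$, we consider two functions on this disk: the squared distance~$N$ from~$\alpha$ to the exact forms, and the squared distance~$Q$ to the closed forms.
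We show that~$N$ and~$\log(N/Q)$ are subharmonic and that~$Q$ is superharmonic.
If $R^1\alpha=0$, then the means of~$Q$ over large circles tend to zero.
If~\eqref{H} also holds, then~$N/Q$ is bounded.
The maximum principle now gives $N=0$, so~$\alpha$ is exact.
Functions and tensor fields are reduced to this case.

For closed~$\alpha$ the function~$N$ is the squared Hodge norm, and our formulas for its derivatives reduce to those of Forni~\cite{Fo2}.
The orthogonal splitting behind them goes back to his work on the cohomological equation~\cite{Fo1}.
Subharmonic functions on Teichm\"uller disks were combined with recurrence by Filip~\cite{Fi}.
The recurrence estimate that lets us treat every surface, and not just almost every one, is due to Eskin, Mirzakhani and Mohammadi~\cite{EMM}.
The new ingredients are the inequalities for forms that are not closed (lemma~\ref{lma:var}), a Poincar\'e inequality modulo cylinders (lemma~\ref{lma:poincare}), and their use in integral geometry.

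\subsection{Relation to other problems}
\label{sec:other}

On closed manifolds of negative curvature, solenoidal injectivity is derived from the Liv\v{s}ic theorem and energy identities, and it leads to spectral rigidity~\cite{CS}.
A translation surface has its negative curvature concentrated in~$\Sigma$.
Our geodesics avoid~$\Sigma$, as billiard trajectories avoid corners, so they see no hyperbolicity.

The cohomology classes that vanish on all periodic geodesics also appear in Teichm\"uller dynamics.
They include the Forni subspace, on which the Kontsevich--Zorich cocycle is isometric \cite[Lemma~4.4]{Au}, and the holomorphic forms in that subspace have zero periods on cylinders~\cite{ABN}.
Lemma~\ref{lma:hodge} finds such a holomorphic form whenever~\eqref{H} fails.

We do not obtain an inversion formula or a stability estimate.
We also do not know whether every rational polygon has an unfolding satisfying~\eqref{H}, or whether the restriction $s\geq m-1$ in theorem~\ref{thm:tensor} is needed.

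\section{Tools}
\label{sec:tools}

In genus one~\eqref{H} always holds, and theorems~\ref{thm:inj} and~\ref{thm:tensor} follow from~\cite{I:tori} by a linear change of variables.
We therefore assume $g\geq2$ in this section.

\subsection{One-forms and the Teichm\"uller disk}
\label{sec:disk}

Points have zero capacity, so $C_c^\infty(M\setminus\Sigma)$ is dense in~$W^1$, and~$W^1$ is the usual Sobolev space of the Riemann surface.
An~$L^2$ one-form that is closed on $M\setminus\Sigma$ is closed on~$M$.
Every real~$L^2$ one-form is an orthogonal sum of an exact form~$\der u$, a harmonic form, and a coexact form~$*\der u'$, with $u,u'\in W^1$.

For a cylinder~$C$ with height coordinate~$s$, let $\eta_C=h_C^{-1}\der s$ in~$C$ and $\eta_C=0$ elsewhere.
This form is closed, and $\aabs{\eta_C}^2=\ell_C/h_C$.
For any $\beta\in L^2$, the number $\int\beta\wedge\eta_C$ is, up to sign, the mean of~$\int_\gamma\beta$ over the periodic geodesics~$\gamma$ of~$C$.

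The group $G=SL(2,\R)$ acts on translation surfaces by composing with the flat coordinates.
We regard the surfaces $Y\in GM$ as different metrics on one underlying surface.
They have the same area measure, the same cylinders and the same space~$W^1$.
We write $\aabs{\cdot}_Y$ for the~$L^2$ norm of one-forms on~$Y$, and also for the Hodge norm of a cohomology class, which is the norm of its harmonic representative.
The length of the shortest saddle connection of~$Y$ is denoted by~$\delta(Y)$.

Let $r_\theta$ be the rotation by~$\theta$, and put
\begin{equation*}
Y_{t,\theta}=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix}r_\theta Y,
\qquad
A_tF(Y)=\fint_0^{2\pi}F(Y_{t,\theta})\der\theta.
\end{equation*}
The norms $\aabs{\cdot}_Y$ and $\aabs{\cdot}_{Y_{t,\theta}}$ differ by a factor of at most~$e^t$.
Modulo rotations the orbit is the unit disk, where~$z$ corresponds to the flat coordinate $(w+z\bar w)/\sqrt{1-\abs z^2}$.
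Any surface in the orbit can be taken as the centre, and a change of centre is a M\"obius transformation.
The mean $A_tF(Y)$ is taken over the circle $\abs z=\tanh t$ about~$Y$, so $F\leq A_tF$ for subharmonic~$F$.

For a real one-form $\alpha\in L^2$ we define
\begin{equation*}
N_\alpha(Y)=\min_{u\in W^1}\aabs{\alpha-\der u}_Y^2,
\qquad
Q_\alpha(Y)=\min_{\beta\in L^2,\ \der\beta=0}\aabs{\alpha-\beta}_Y^2.
\end{equation*}
Thus~$Q_\alpha$ is the squared norm of the coexact part, and
\begin{equation}
\label{eq:dual}
Q_\alpha(Y)^{1/2}=\sup\Big\{\int\alpha\wedge\der u;\ u\in W^1,\ \aabs{\der u}_Y\leq1\Big\}.
\end{equation}

We use the following known results.
\begin{enumerate}
\item[(F1)] On every translation surface the straight line flow is ergodic in almost every direction~\cite{KMS}.
For such a direction~$v$, an~$L^2$ function~$\phi$ with $v\cdot\nabla\phi=0$ on $M\setminus\Sigma$ is constant.
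\item[(F2)] The directions of periodic geodesics are dense~\cite{Ma1}.
The number of saddle connections of length at most~$L$ is at most $C_ML^2$ for all $L>0$~\cite{Ma2}.
\item[(F3)] Let~$\mathcal H$ be a stratum of unit area surfaces.
Every $G$-orbit closure in~$\mathcal H$ is an affine invariant submanifold, and in particular the support of an ergodic $G$-invariant probability measure.
Every closed invariant set is a finite union of affine invariant submanifolds.
For each such submanifold~$\mathcal M$, possibly empty, there is a rotation invariant function $V_{\mathcal M}\colon\mathcal H\setminus\mathcal M\to[1,\infty)$ whose sublevel sets are relatively compact in $\mathcal H\setminus\mathcal M$ and which satisfies $A_tV_{\mathcal M}\leq\frac12V_{\mathcal M}+b$ for some~$b$ and all large~$t$ \cite[Theorems~2.1 and~2.2, Proposition~2.13]{EMM}.
\item[(F4)] Let~$\mu$ be an ergodic $G$-invariant probability measure on~$\mathcal H$.
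If a measurable subbundle of the bundle with fibre $H^1(Y;\R)$ is invariant under parallel transport along $\mu$-almost every orbit, then so is its image under the Hodge star \cite[Theorem~1.1]{Fi}.
\end{enumerate}

Let~$\mathcal H$ be the stratum of~$M$, and let $Z\subset\mathcal H$ be the set where~\eqref{H} fails.
It is $G$-invariant.
It is also closed, because a cylinder persists under small deformations, with continuously varying circumference and height.
Write~$Z$ as a finite union as in (F3), and add the corresponding functions to~$V_\emptyset$.
This gives a function $V\colon\mathcal H\setminus Z\to[1,\infty)$ with relatively compact sublevel sets, and constants $b,T>0$, such that
\begin{equation}
\label{eq:V}
A_tV\leq\tfrac12V+b\qquad\text{for all }t\geq T.
\end{equation}
By persistence and compactness, each sublevel set of~$V$ comes with a constant~$L$ with the following property.
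Every~$Y$ in that set has cylinders $C_1,\dots,C_{2g}$, with core curves~$\gamma_i$, such that
\begin{equation}
\label{eq:basis}
\ell_{C_i}\leq L,\qquad h_{C_i}\geq L^{-1},\qquad
L^{-1}\aabs\kappa_Y\leq\max_i\abs{\kappa(\gamma_i)}\leq L\aabs\kappa_Y
\end{equation}
for all $\kappa\in H^1(Y;\R)$.

\subsection{Auxiliary results}

We begin with the differential inequalities.

\begin{lemma}
\label{lma:var}
For any real one-form $\alpha\in L^2$, the function~$N_\alpha$ is subharmonic and~$Q_\alpha$ is superharmonic on the disk.
If~$\alpha$ is not closed, then $\log(N_\alpha/Q_\alpha)$ is subharmonic.
\end{lemma}

\begin{proof}
It suffices to compute at the centre.
We identify $\phi\in L^2(M;\C)$ with the real form $\re(\phi\,\der w)$, so that the Hodge star is multiplication by~$-i$.
The Hodge decomposition reads $L^2(M;\C)=\mathcal E\oplus i\mathcal E\oplus\mathcal O$, orthogonally for the real inner product.
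Here~$\mathcal E$ consists of the exact forms, and~$\mathcal O$ is the complex subspace of those~$\phi$ for which~$\phi\omega$ is holomorphic.
Let~$\pi$ be the projection to~$\mathcal O$.
At the point~$z$ the squared norm of the form is
\begin{equation*}
\frac{\aabs{\phi-\bar z\bar\phi}^2}{1-\abs z^2}
=\frac{(1+\abs z^2)\aabs\phi^2-2\re\left(z\int\phi^2\right)}{1-\abs z^2}.
\end{equation*}

Let~$S$ be a closed real subspace with orthogonal projection~$P_S$, and let $\phi\perp S$.
Denote by~$F(z)$ the minimum of the above expression over $\phi+S$.
The minimizer solves an invertible linear equation that depends analytically on~$z$.
Hence~$F$ is smooth, and the minimizer is $\phi+\xi$ with $\xi=O(\abs z)$.
Up to $O(\abs z^3)$, the terms that contain~$\xi$ are $\aabs\xi^2-4\re\ip{\xi}{\bar z\bar\phi}$.
Minimizing them gives
\begin{equation}
\label{eq:taylor}
F(z)=(1+2\abs z^2)\aabs\phi^2-2\re\Big(z\int\phi^2\Big)-4\aabs{P_S(\bar z\bar\phi)}^2+O(\abs z^3).
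\end{equation}
At $z=0$ we thus have
\begin{equation*}
\abs{\nabla F}=2\Big|\int\phi^2\Big|,
\qquad
\Delta F=8\left(\aabs\phi^2-\aabs{P_S\bar\phi}^2-\aabs{P_{iS}\bar\phi}^2\right).
\end{equation*}

Let $\chi\in\mathcal O$ and $\psi\in i\mathcal E$ be the harmonic and coexact parts of~$\alpha$, and put $\phi=\chi+\psi$.
For $N=N_\alpha$ we apply these formulas to~$\phi$ with $S=\mathcal E$.
For $Q=Q_\alpha$ we apply them to~$\psi$ with $S=\mathcal E\oplus\mathcal O$.
With $b_1=\aabs{\pi\bar\phi}$ and $b_2=\aabs{\pi\bar\psi}$, the result is
\begin{equation*}
\Delta N=8b_1^2,\qquad\Delta Q=-8b_2^2.
\end{equation*}
This proves the first claim.

If~$\alpha$ is not closed, then $Q>0$ everywhere.
Put $b_3=Q^{-1/2}\abs{\int\psi^2}$.
We have $\int\phi^2=\int\chi\phi+\int\chi\psi+\int\psi^2$ and $N=\aabs\chi^2+Q$.
Since $\chi\in\mathcal O$, it follows that
\begin{equation*}
\Big|\int\phi^2\Big|^2\leq\left(\aabs\chi(b_1+b_2)+Q^{1/2}b_3\right)^2\leq N\left(2b_1^2+2b_2^2+b_3^2\right).
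\end{equation*}
Therefore
\begin{equation*}
\Delta\log N\geq-\frac{8b_2^2+4b_3^2}{N},
\qquad
\Delta\log Q=-\frac{8b_2^2+4b_3^2}{Q},
\end{equation*}
and the second claim follows from $Q\leq N$.
\end{proof}

The next lemma is a standard consequence of (F2).

\begin{lemma}
\label{lma:count}
Let $a,L>0$.
Consider the angles~$\theta$ for which~$M$ has a saddle connection or a periodic geodesic whose holonomy~$v$ satisfies $\abs v\leq L$ and $\abs{(r_\theta v)_1}\leq a$.
They form a set of measure at most $C_MaL$.
Moreover, $\sup_{t\geq0}\fint\delta(M_{t,\theta})^{-3/2}\der\theta<\infty$.
\end{lemma}

\begin{proof}
The boundary of a cylinder contains a parallel saddle connection that is no longer than the core curve, so it is enough to consider saddle connections.
Each one contributes a set of measure at most $Ca/\abs v$.
Summing dyadically with (F2) gives $\sum_{\abs v\leq L}\abs v^{-1}\leq C_ML$.
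Taking $a=\eps e^{-t}$ and $L=\eps e^t$, we see that $\{\theta;\delta(M_{t,\theta})<\eps\}$ has measure at most $C_M\eps^2$.
This implies the last claim.
\end{proof}

We call a cylinder \emph{tall} if $h_C>2$.
Let~$\mathcal G(Y)$ be the space of those $u\in W^1$ for which~$\der u$ vanishes outside the tall cylinders of~$Y$ and~$u$ is constant along the periodic geodesics inside them.
The Poincar\'e constant of~$Y$ can be as large as~$\delta^{-1}$, which is too large for us.
It improves once~$\mathcal G(Y)$ is removed.

\begin{lemma}
\label{lma:poincare}
Suppose $u\in W^1$ and~$\der u$ is orthogonal on~$Y$ to $\der\mathcal G(Y)$.
Then there is a constant~$c$ such that $\aabs{u-c}_{L^2}\leq C\delta(Y)^{-1/2}\aabs{\der u}_Y$, where~$C$ depends only on the genus.
\end{lemma}

\begin{proof}
Let $\aabs{\der u}_Y=1$ and $\delta=\delta(Y)$.
Since the area is one, $\delta<2$.

\emph{Step 1: local averages.}
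A ball of radius~$\delta/4$ is isometric to a ball in the plane or in a cone of angle at most $2\pi(2g-1)$.
Such a cone is bi-Lipschitz to the plane.
Let $r=\delta/C_0$, where~$C_0$ is a large constant depending on~$g$.
Balls of radius~$r$ then have area comparable to~$r^2$.
The mean~$u_r(x)$ of~$u$ over $B(x,r)$ satisfies
\begin{equation*}
\aabs{u-u_r(x)}_{L^2(B(x,2r))}\leq Cr\aabs{\der u}_{L^2(B(x,Cr))}.
\end{equation*}
In particular $\abs{u_r(x)-u_r(x')}\leq C\aabs{\der u}_{L^2(B(x,Cr))}$ when $d(x,x')\leq r$.
The balls $B(x,Cr)$ centred at an $r$-separated set have bounded overlap.
We sum first over a maximal $r$-separated set, and then, using the Cauchy--Schwarz inequality, over points spaced by~$r$ along a shortest path.
This gives
\begin{equation}
\label{eq:local}
\aabs{u-u_r}_{L^2}\leq C\delta,
\qquad
\abs{u_r(x)-u_r(x')}\leq C\left(1+d(x,x')/\delta\right)^{1/2}.
\end{equation}

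\emph{Step 2: the complement of the tall cylinders.}
A tall cylinder has $\delta\leq\ell_C<1/2$, so its periodic geodesics are too short to cross another tall cylinder.
The tall cylinders are therefore disjoint and finite in number.

Every point~$x$ with $d(x,\Sigma)\geq2$ lies in one of them, by the following argument from~\cite{MS}.
The exponential map at~$x$ is a local translation on the open disc of radius~$2$, and for reasons of area it is not injective on the unit disc.
It thus identifies two points that differ by a vector~$v$ with $0<\abs v<2$.
By continuation it identifies all pairs of points of the larger disc that differ by~$v$.
Hence~$x$ lies in a cylinder of height at least~$2\sqrt3$.

Let~$U$ range over the components of the complement of the tall cylinders.
Each~$U$ contains a cone point, so there are at most $2g-2$ of them.
Each~$U$ is connected and covered by the balls of radius~$2$ about~$\Sigma$, so its diameter in~$Y$ is at most~$C$.
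By~\eqref{eq:local} there are constants~$c_U$ such that
\begin{equation}
\label{eq:cU}
\abs{u_r-c_U}\leq C\delta^{-1/2}\quad\text{within distance one of }U.
\end{equation}

\emph{Step 3: the tall cylinders.}
In a tall cylinder let~$p(s)$ be the mean of~$u$ over the periodic geodesic at height~$s$.
Orthogonality to the elements of~$\mathcal G(Y)$ supported in this cylinder shows that~$p$ is affine.
Also $\ell_C\int p'(s)^2\der s\leq1$, so $\abs{p(0)-p(1/2)}\leq\delta^{-1/2}$.
The number~$p(1/2)$ is the mean of~$u$ over the region $0<s<1$, whose area is at least~$\delta$.
Let~$U$ and~$U'$ be the components that contain the bottom and the top of the cylinder.
By~\eqref{eq:local} and~\eqref{eq:cU}, and by the same argument at the top,
\begin{equation}
\label{eq:ends}
\abs{p(0)-c_U}\leq E,\qquad\abs{p(h_C)-c_{U'}}\leq E,\qquad E\coloneqq C\delta^{-1/2}.
\end{equation}

\emph{Step 4: comparison of the constants.}
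Suppose two consecutive values among the~$c_U$ differ by more than~$2E$.
Define $\tau\in\mathcal G(Y)$ to be~$1$ on the components above this gap, $0$ on those below it, and affine across each tall cylinder.
A cylinder joining the two groups contributes to $\ip{\der u}{\der\tau}$ the number $\ell_C/h_C$ times the increase of~$p$ from the lower group to the upper one.
This is positive by~\eqref{eq:ends}.
Such a cylinder exists because~$Y$ is connected, and nothing else contributes.
This contradicts orthogonality.

All the~$c_U$ are therefore within~$CE$ of one constant~$c$.
By~\eqref{eq:ends} the same is true of the affine functions~$p$.
On a tall cylinder Wirtinger's inequality bounds the~$L^2$ norm of $u-p$ by that of~$\der u$.
Outside the tall cylinders we use~\eqref{eq:local} and~\eqref{eq:cU}.
Summing gives the claim.
\end{proof}

The next lemma holds whether or not~\eqref{H} does.

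\begin{lemma}
\label{lma:decay}
If $\alpha\in L^2$ and $R^1\alpha=0$, then $A_tQ_\alpha(M)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Take a one-form $\alpha'\in C_c^\infty(M\setminus\Sigma)$ and write $\der\alpha'=F\,\der x_1\wedge\der x_2$, so that $\int F=0$.
Let $e_\theta=r_\theta^{-1}(0,1)$ and
\begin{equation*}
\eps_t(\theta)=\inf_{\phi\in C_c^\infty(M\setminus\Sigma)}\left(\aabs{F-e_\theta\cdot\nabla\phi}_{L^2}+e^{-t}\aabs\phi_{L^2}\right)\leq\aabs F_{L^2}.
\end{equation*}
If~$e_\theta$ is an ergodic direction, then only constants are orthogonal to all $e_\theta\cdot\nabla\phi$.
By (F1) we thus have $\eps_t(\theta)\to0$ for almost every~$\theta$.

Let $Y=M_{t,\theta}$ and $\aabs{\der u}_Y\leq1$.
Write $u=u_0+u_1$ with $u_0\in\mathcal G(Y)$ and $\der u_1\perp\der\mathcal G(Y)$.
Then $\aabs{\der u_1}_Y\leq1$.
By lemma~\ref{lma:poincare} we may move a constant to~$u_0$ so that $\aabs{u_1}_{L^2}\leq C\delta(Y)^{-1/2}$.
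The vector~$e_\theta$ has length~$e^{-t}$ on~$Y$, so $\aabs{e_\theta\cdot\nabla u_1}_{L^2}\leq e^{-t}$.
Writing $F=(F-e_\theta\cdot\nabla\phi)+e_\theta\cdot\nabla\phi$ and integrating by parts, we get
\begin{equation*}
\Big|\int\alpha'\wedge\der u_1\Big|=\Big|\int Fu_1\Big|\leq C\eps_t(\theta)\delta(Y)^{-1/2}.
\end{equation*}
The assumption $R^1\alpha=0$ and Fubini's theorem give $\int\alpha\wedge\der u_0=0$.
Hence by~\eqref{eq:dual}
\begin{equation*}
Q_\alpha(Y)^{1/2}\leq Q_{\alpha-\alpha'}(Y)^{1/2}+C\eps_t(\theta)\delta(Y)^{-1/2}.
\end{equation*}

Since $Q_{\alpha-\alpha'}$ is superharmonic, $A_tQ_{\alpha-\alpha'}(M)\leq\aabs{\alpha-\alpha'}_M^2$.
The inequalities of Minkowski and H\"older now yield
\begin{equation*}
(A_tQ_\alpha(M))^{1/2}\leq\aabs{\alpha-\alpha'}_M+C\Big(\fint\eps_t^6\der\theta\Big)^{1/6}\Big(\fint\delta(M_{t,\theta})^{-3/2}\der\theta\Big)^{1/3}.
\end{equation*}
The last term tends to zero by dominated convergence and lemma~\ref{lma:count}.
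The first can be made arbitrarily small by the choice of~$\alpha'$.
\end{proof}

\begin{lemma}
\label{lma:compare}
Suppose~\eqref{H} holds, $\alpha\in L^2$ and $R^1\alpha=0$.
Then there is a constant~$\Lambda$ such that $N_\alpha\leq\Lambda Q_\alpha$ on the whole orbit~$GM$.
\end{lemma}

\begin{proof}
The orbit avoids~$Z$.
Let $K=\{V\leq4b\}$, and let $Y\in GM$ lie in~$K$.
Denote the harmonic and coexact parts of~$\alpha$ on~$Y$ by~$\chi$ and~$\psi$.
For the cylinders in~\eqref{eq:basis} we have $\int\alpha\wedge\eta_{C_i}=0$, and the exact part of~$\alpha$ does not contribute to this integral.
Thus
\begin{equation*}
\Big|\int_{\gamma_i}\chi\Big|=\Big|\int\psi\wedge\eta_{C_i}\Big|\leq L\aabs\psi_Y.
\end{equation*}
It follows that $\aabs\chi_Y\leq L^2\aabs\psi_Y$, so $N_\alpha\leq\Lambda Q_\alpha$ on~$K$ with $\Lambda=1+L^4$.

If~$\alpha$ is closed, then it is exact by~\eqref{H} and there is nothing more to prove.
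Otherwise put
\begin{equation*}
\Psi=\max\left(0,\log(N_\alpha/Q_\alpha)-\log\Lambda\right).
\end{equation*}
This function is subharmonic by lemma~\ref{lma:var}, vanishes on~$K$, and satisfies $\Psi(Y_{t,\theta})\leq\Psi(Y)+4t$.
Let~$B$ be the operator~$A_T$ followed by multiplication with the indicator function of the complement of~$K$.
Then $\Psi\leq B\Psi$, and $BV\leq\frac34V$ by~\eqref{eq:V}.
As $V\geq1$, we get for every $Y\in GM$ and $k\geq1$
\begin{equation*}
\Psi(Y)\leq B^k\Psi(Y)\leq(\Psi(Y)+4kT)B^k1(Y)\leq(\Psi(Y)+4kT)(3/4)^kV(Y).
\end{equation*}
Letting $k\to\infty$ gives $\Psi=0$.
\end{proof}

The following lemma gives the necessity of~\eqref{H} for functions.

\begin{lemma}
\label{lma:hodge}
If~\eqref{H} fails, then~$M$ carries a holomorphic one-form $\omega'\neq0$ whose integral over every periodic geodesic vanishes.
\end{lemma}

\begin{proof}
Let $\A(Y)\subset H^1(Y;\R)$ be the annihilator of the periodic geodesics.
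The claim is that $\A\cap{*\A}\neq0$ at~$M$.
This condition is closed in~$\mathcal H$: holomorphic forms of unit norm converge along a subsequence, and each cylinder of the limit surface persists nearby.
By (F3) the closure of~$GM$ is the support of an ergodic invariant probability measure~$\mu$.
It is thus enough to prove the condition $\mu$-almost everywhere.

The support of~$\mu$ is contained in~$Z$, so~$\A$ is a nonzero measurable invariant subbundle.
Its symplectic complement is invariant too.
By (F4), both~$*\A$ and the Hodge orthogonal complement~$\mathcal B$ of~$\A$ are invariant.
If the claim were false, there would therefore be an orbit along which~$\A$ and~$\mathcal B$ are constant and $\A\cap{*\A}=0$.
(Constancy almost everywhere on an orbit implies constancy everywhere on it, by continuity of the Hodge star.)

At any point of this orbit, represent a class~$\kappa$ by $\phi_\kappa\in\mathcal O$, in the notation of lemma~\ref{lma:var}.
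By polarizing~\eqref{eq:taylor} we see that the differential of the Hodge inner product $\ip\kappa{\kappa'}$ is $z\mapsto-2\re(z\int\phi_\kappa\phi_{\kappa'})$.
Fix $0\neq\kappa\in\A$.
For $\kappa'\in\mathcal B$ the inner product vanishes identically, so $\int\phi_\kappa\phi_{\kappa'}=0$.
This means that both $\pi\bar\phi_\kappa$ and $i\pi\bar\phi_\kappa$ are orthogonal to~$\mathcal B$.
They thus represent classes in~$\A$, which forces $\pi\bar\phi_\kappa=0$.
Consequently $\int\phi_\kappa\phi_{\kappa'}=0$ for every $\kappa'\in H^1$, and $\ip\kappa{\kappa'}$ is constant along the orbit.
In particular the norm of~$\kappa$ is constant.

Now take $\kappa'=[\eta_C]$ for any cylinder~$C$.
Its norm tends to zero when the direction of~$C$ is contracted, so $\ip\kappa{[\eta_C]}=0$.
In other words, $*\kappa$ vanishes on the core curve of~$C$.
Hence $*\kappa\in\A$, a contradiction.
\end{proof}

For tensor fields we need a polynomial version of~\eqref{H}.
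We write $\lambda_v=v_1\der x_2-v_2\der x_1$.

\begin{lemma}
\label{lma:poly}
Suppose~\eqref{H} holds.
Let $v\mapsto P_v\in H^1(M;\R)$ be a homogeneous polynomial of degree $d\geq1$ such that $P_{v_\gamma}(\gamma)=0$ for every periodic geodesic~$\gamma$.
Then $P_v=q(v)[\lambda_v]$ for a homogeneous polynomial~$q$ of degree $d-1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:V} there is a sublevel set of~$V$ that contains~$M_{t,\theta}$ for at least three quarters of the angles~$\theta$, for each $t\geq T$.
Let~$L$ be the corresponding constant in~\eqref{eq:basis}.
By lemma~\ref{lma:count} there is $\eps>0$ such that, for each~$t$ and for at least three quarters of the angles, no periodic geodesic of~$M$ has $\abs v\leq\eps e^t$ and $\abs{(r_\theta v)_1}\leq Le^{-t}$.
At least half of the angles have both properties for infinitely many integers~$t$.
Fix one of them for which $e_\theta=r_\theta^{-1}(0,1)$ is an ergodic direction, and rotate the coordinates so that $\theta=0$.

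For these~$t$ take the curves~$\gamma_i$ given by~\eqref{eq:basis} on $Y=M_{t,0}$.
Their holonomies $(a_i,b_i)$ on~$M$ satisfy $\abs{a_i}\leq Le^{-t}$, and hence $\abs{b_i}\geq\eps e^t/2$ when~$t$ is large.
Write $P_v=\sum_jv_1^jv_2^{d-j}\kappa_j$.
The hypothesis gives
\begin{equation*}
\kappa_0(\gamma_i)=-\sum_{j\geq1}(a_i/b_i)^j\kappa_j(\gamma_i).
\end{equation*}
Here $\abs{\kappa_j(\gamma_i)}\leq L\aabs{\kappa_j}_Y\leq Ce^t$, so $\aabs{\kappa_0}_Y\leq Ce^{-t}$ by~\eqref{eq:basis}.
The harmonic representative $\phi_t\der x_1+\psi_t\der x_2$ of~$\kappa_0$ on~$Y$ thus satisfies
\begin{equation*}
e^{-2t}\aabs{\phi_t}_{L^2}^2+e^{2t}\aabs{\psi_t}_{L^2}^2\leq Ce^{-2t}.
\end{equation*}
A weak limit point of these forms is a closed form $\phi\,\der x_1$ in the class~$\kappa_0$.
Closedness means $\partial_2\phi=0$, so~$\phi$ is constant by ergodicity.

We have shown that~$P_v$ is a multiple of~$[\lambda_v]$ for infinitely many directions~$v$.
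The polynomial $P_v\wedge[\lambda_v]$, with values in the exterior square of $H^1(M;\R)$, therefore vanishes identically.
The classes $[\der x_1]$ and $[\der x_2]$ are linearly independent.
Completing them to a basis, we find that $P_v=p_1(v)[\der x_1]+p_2(v)[\der x_2]$ with $v_1p_1+v_2p_2=0$.
Thus $p_1=-v_2q$ and $p_2=v_1q$ for a polynomial~$q$.
\end{proof}

\section{Proofs of theorems}
\label{sec:proof}

As explained at the start of section~\ref{sec:tools}, we may take $g\geq2$ in the first two proofs.

\subsection{Proof of theorem~\ref{thm:inj}}
\label{sec:pf-inj}

Assume~\eqref{H}, and let $\alpha\in L^2$ be a real one-form with $R^1\alpha=0$.
Lemmas~\ref{lma:var}, \ref{lma:compare} and~\ref{lma:decay} give
\begin{equation*}
N_\alpha(M)\leq A_tN_\alpha(M)\leq\Lambda A_tQ_\alpha(M)\to0.
\end{equation*}
Hence $\alpha=\der u$ for some $u\in W^1$.

Now let $f\in L^2$ be real with $Rf=0$.
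The forms $f\,\der x_1$ and $f\,\der x_2$ are in the kernel of~$R^1$, so they are exact.
In particular $\partial_2f=\partial_1f=0$, and~$f$ is constant.
Since periodic geodesics exist, $f=0$.

If~\eqref{H} fails, take~$\omega'$ from lemma~\ref{lma:hodge} and put $f=\omega'/\omega$.
Then $0\neq f\in L^2(M)$.
Regarding~$v_\gamma$ as a complex number, we have $v_\gamma Rf(\gamma)=\int_\gamma\omega'=0$.

\subsection{Proof of theorem~\ref{thm:tensor}}

If $f=Xh$ with $h\in W^1$, then $R^mf=0$ by the fundamental theorem of calculus.
For the converse we assume~\eqref{H} and use induction on~$m$.
For $m=1$ we showed in section~\ref{sec:pf-inj} that $f=\der h$, and $f\in W^s$ then implies $h\in W^{s+1}$.

Let $m\geq2$ and $R^mf=0$.
Define a tensor field of order $m-1$ by
\begin{equation*}
Df=\partial_2\partial_{v_1}f-\partial_1\partial_{v_2}f\in W^{s-1}.
\end{equation*}
(The iterate~$D^m$ is the Saint-Venant operator of~\cite{Sh}, up to normalization.)
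Euler's identity gives
\begin{equation*}
v_1Df=m\partial_2f-X\partial_{v_2}f,
\qquad
v_2Df=X\partial_{v_1}f-m\partial_1f.
\end{equation*}
In a cylinder with holonomy~$v$, the integrals of $f(\cdot,v)\in W^1$ along the periodic geodesics vanish.
So do those of $\partial_1f(\cdot,v)$ and $\partial_2f(\cdot,v)$, because this integration commutes with translations.
The terms containing~$X$ also integrate to zero.
Hence $R^{m-1}Df=0$, and by induction $Df=Xk$ for some $k\in W^s$ of order $m-2$.

Consider the one-forms
\begin{equation*}
\beta_v=k(\cdot,v)\lambda_v+\partial_{v_1}f(\cdot,v)\der x_1+\partial_{v_2}f(\cdot,v)\der x_2\in W^s,
\end{equation*}
which form a homogeneous polynomial of degree $m-1$ in~$v$.
They satisfy
\begin{equation*}
\der\beta_v=(Xk-Df)\der x_1\wedge\der x_2=0,
\qquad
\beta_v(v)=mf(\cdot,v).
\end{equation*}
The classes $P_v=[\beta_v]$ thus obey $P_{v_\gamma}(\gamma)=mR^mf(\gamma)=0$, and lemma~\ref{lma:poly} gives $P_v=q(v)[\lambda_v]$.
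We replace~$k$ by $k-q$, which does not change~$Xk$.
Then every coefficient of the polynomial~$\beta_v$ is exact, so $\beta_v=m\,\der h(\cdot,v)$ for a tensor field $h\in W^{s+1}$ of order $m-1$.
Evaluating this on~$v$ gives $f=Xh$.

Suppose now that~\eqref{H} fails.
Choose a nonzero class that vanishes on all periodic geodesics, and represent it by a closed form $\alpha\in C_c^\infty(M\setminus\Sigma)$.
The field $f(x,v)=v_1^{m-1}\alpha_x(v)$ satisfies $R^mf=0$.
Assume that $f=Xh$ with $h\in W^1$, and let~$v$ be an ergodic direction with $v_1\neq0$.
The closed form $v_1^{m-1}\alpha-\der h(\cdot,v)$ annihilates~$v$, so it equals $\phi\lambda_v$ with $\phi\in L^2$ and $v\cdot\nabla\phi=0$.
By (F1) the function~$\phi$ is constant, and so~$[\alpha]$ is a multiple of~$[\lambda_v]$.
Using two such directions we get $[\alpha]=0$, a contradiction.

\subsection{Proof of theorem~\ref{thm:sharp}}

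Let~$\phi$ be a nonconstant meromorphic function with all its poles in~$\Sigma$, and put $f=\der\phi/\omega$.
Then $v_\gamma Rf(\gamma)=\int_\gamma\der\phi=0$ for every periodic geodesic.
Near a cone point choose a coordinate~$\zeta$ with $\omega=\zeta^k\der\zeta$, and let~$j\geq0$ be the order of the pole of~$\phi$.
The area element has density~$\abs\zeta^{2k}$, and $f=O(\abs\zeta^{-j-k-1})$.
So $f\in L^p$ provided that at each cone point
\begin{equation}
\label{eq:Lp}
p(j+k+1)<2k+2.
\end{equation}
If $g\geq2$, we can take $\phi=\omega'/\omega$ for a holomorphic form~$\omega'$ that is not a multiple of~$\omega$.
Then $j\leq k$, and~\eqref{eq:Lp} holds for some $p>1$.

For the second claim, glue the opposite sides of a regular $(4g+2)$-gon.
This is a convex surface of genus~$g$, so it satisfies~\eqref{H} by~\cite{Mo}.
It has two cone points, each with $k=g-1$.
The rotation by~$\pi$ exchanges them and has $2g+2$ fixed points, so the quotient by it is a sphere.
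Let~$\phi$ be the quotient map, normalized to send the cone points to infinity.
Then $j=1$, and~\eqref{eq:Lp} holds for all $p<2g/(g+1)$.
This bound tends to~$2$ as $g\to\infty$.

\subsection{Proof of corollary~\ref{cor:examples}}

In view of~\cite{Mo}, it only remains to verify~\eqref{H} in genus two.
Suppose~$Z$ is nonempty in a stratum of genus two.
Smillie and Weiss~\cite{SW} proved that every horocycle orbit closure contains a surface that decomposes into horizontal cylinders.
Thus~$Z$ contains such a surface~$Y$.
It is not convex, so it has at least two horizontal cylinders.

Their core curves are disjoint and not isotopic, and they are nonseparating because their holonomies are nonzero.
In genus two such curves are homologically independent.
By (F2) there is also a periodic geodesic that is not horizontal, and its holonomy shows that it is independent of these two.
The annihilator~$\A(Y)$ thus has dimension at most one.
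But by lemma~\ref{lma:hodge} it has dimension at least two, a contradiction.

\subsection{Proof of corollary~\ref{cor:brt}}

Let~$M$ be the unfolding of~$P$, and lift the unknown function or tensor field to~$M$ by the folding map.
All but finitely many periodic geodesics in each cylinder avoid the preimages of the vertices, and these project to periodic billiard trajectories.
If the integrals over the trajectories vanish, then so does the transform of the lift.
Theorems~\ref{thm:inj} and~\ref{thm:tensor} now give the uniqueness claims.

To verify~\eqref{H} in the listed cases, we let $\kappa\in H^1(M;\R)$ vanish on all periodic geodesics and show that $\kappa=0$.

(1) Let $\rho_1,\rho_2,\rho_3$ be the generators of $\Z_2*\Z_2*\Z_2$, one for each side.
The fundamental group~$\Gamma$ of the doubled triangle without its vertices consists of the words of even length.
It is free on $a=\rho_1\rho_2$ and $b=\rho_2\rho_3$.
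The surface~$M$ without the preimages of the vertices is the cover given by the kernel~$\Gamma_0$ of the rotational holonomy.
The quotient $\Gamma/\Gamma_0$ is cyclic, say of order~$n$.
The class~$\kappa$ defines a homomorphism $\Gamma_0\to\R$.
It vanishes on all $\Gamma$-conjugates of~$a^n$ and~$b^n$, since these loops are contractible in~$M$.

In an acute triangle the Fagnano orbit, traversed twice, has the word $(\rho_1\rho_2\rho_3)^2=ab^{-1}a^{-1}b$.
All its lifts are periodic geodesics.
Thus~$\kappa$ vanishes on the normal closure of this commutator, which is $[\Gamma,\Gamma]$.

In a right triangle let the third side be the hypotenuse.
A trajectory that leaves it perpendicularly, close to the foot of the altitude, is periodic with the word $\rho_3\rho_1\rho_2\rho_3\rho_2\rho_1=b^{-1}a^{-1}ba^{-1}$.
The conjugates of~$a^2$ are contractible in~$M$, so again~$\kappa$ vanishes on $[\Gamma,\Gamma]$.

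In both cases~$\kappa$ factors through a subgroup of $\Gamma/[\Gamma,\Gamma]=\Z^2$ and vanishes on~$n\Z^2$.
Hence $\kappa=0$.
(This is the argument by which the Pochhammer cycle generates the homology of a Fermat curve; see Rohrlich's appendix to~\cite{Gr}.)

(2) Here~$M$ is a cyclic cover of the sphere of degree~$p$, totally ramified over three points.
Therefore $H_1(M;\mathbb Q)$ has dimension $p-1$.
It is a nontrivial rational representation of~$\Z_p$, and so it is irreducible.
The periodic geodesics span a nonzero invariant subspace, which must be the whole space.

(3) The surface~$M$ consists of four copies of~$P$.
It has commuting reflections~$\sigma_1$ and~$\sigma_2$ that fix the vertical and the horizontal sides, respectively.
They preserve~$\A(M)$, so we may assume that~$\kappa$ is an eigenvector of both.
The quotient by~$\sigma_1\sigma_2$ is a sphere, so~$\kappa$ is odd under one reflection and even under the other.
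By symmetry we may assume that it is odd under~$\sigma_1$.

On~$P$ the harmonic representative of~$\kappa$ has a primitive~$u$, and by oddness~$u$ is constant on each vertical side.
A horizontal chord between two vertical sides unfolds to a periodic geodesic, whose period is twice the difference of the two constants.
These constants therefore agree.
Now cut~$P$ into rectangles by extending the horizontal sides through the reflex vertices.
By assumption each cut ends at an interior point of a vertical side, and the two rectangles adjacent to the cut both border that side.
Since~$P$ is connected, $u$ takes the same value on all vertical sides, and we may take it to be zero.
The extension of~$u$ that is odd under~$\sigma_1$ and even under~$\sigma_2$ is then a primitive on all of~$M$.
Hence $\kappa=0$.

\end{document}
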